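\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks[4]
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the Chen--Wang congruences]
{A short proof of the Chen--Wang congruences for generalized central trinomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_k(b,c)$ be the coefficient of $x^k$ in $(x^2+bx+c)^k$, put $d=b^2-4c$, and let $p$ be an odd prime. With the help of computer summation, Chen and Wang evaluated $\sum_{k=0}^{p-1}T_k(b,c)^2/m^k$ modulo $p^2$ when $m=-d$ and when $(m-d)^2=16mc$. We derive both evaluations by hand from the generating function of $T_k(b,c)$. The first comes from squaring a symmetry modulo $p$, and the second from a sum that telescopes after one differentiation.
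\end{abstract}

\subjclass[2020]{Primary 11A07; Secondary 05A15, 11B65, 33C45}
\keywords{Generalized central trinomial coefficients, Legendre polynomials, congruences}

\maketitle

\section{Introduction}

For $k\in\N=\{0,1,2,\ldots\}$, the coefficient of $x^k$ in $(x^2+bx+c)^k$ is the generalized central trinomial coefficient
\begin{equation}\label{def}
T_k(b,c)=\sum_{j=0}^{\lfloor k/2\rfloor}\binom{k}{2j}\binom{2j}{j}b^{k-2j}c^j.
\end{equation}
We always write $d=b^2-4c$. The generating function and the recurrence of these coefficients are classical (see \cite[Sections 2 and 3]{Noe}):
\begin{gather}
\sum_{k=0}^{\infty}T_k(b,c)z^k=(1-2bz+dz^2)^{-1/2},\label{gf}\\
(k+1)T_{k+1}(b,c)=(2k+1)bT_k(b,c)-kdT_{k-1}(b,c),\label{rec}
\end{gather}
where $T_{-1}=0$. Both hold identically in $b$ and $c$. The case $d=1$ gives the Legendre polynomials (cf. \cite[p.~38]{Gould})
\begin{equation}\label{legendre}
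P_k(x)=T_k\left(x,\frac{x^2-1}{4}\right)=\sum_{l=0}^{k}\binom kl\binom{k+l}{l}\left(\frac{x-1}{2}\right)^l.
\end{equation}

Z.-W. Sun \cite{SunZW} studied sums of $T_k(b,c)^2/m^k$ modulo powers of a prime $p$, and left several cases as \cite[Conjecture 5.4]{SunZW}. Chen and Wang \cite{CW} settled this conjecture modulo $p^2$ by means of the theorem below. In it $(\frac{\cdot}{p})$ is the Legendre symbol, $q_p(a)=(a^{p-1}-1)/p$ is the Fermat quotient, and
$$
S_{p-1}(x)=\sum_{k=1}^{p-1}\binom{2k}{k}\frac{x^k}{k}.
$$

\begin{theorem}[Chen and Wang \cite{CW}]\label{main}
Let $p$ be an odd prime, $b,c\in\Z$ and $d=b^2-4c$.

{\rm (i)} If $p\nmid d$, then
\begin{equation}\label{main1}
\sum_{k=0}^{p-1}\frac{T_k(b,c)^2}{(-d)^k}\equiv\sum_{l=0}^{(p-1)/2}\binom{2l}{l}^2\left(-\frac{c}{4d}\right)^l\pmod{p^2}.
\end{equation}

{\rm (ii)} If $m\in\Z$ satisfies $(m-d)^2=16mc$ and $p\nmid md(m-d)$, then
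\begin{equation}\label{main2}
\begin{split}
\sum_{k=0}^{p-1}\frac{T_k(b,c)^2}{m^k}\equiv{}&\leg{-1}{p}+\frac{pd}{d-m}\leg{-1}{p}\bigg(q_p(d)-q_p(m)\\
&+S_{p-1}\Big(\frac{m+d}{4m}\Big)-S_{p-1}\Big(\frac{m+d}{4d}\Big)\bigg)\pmod{p^2}.
\end{split}
\end{equation}
\end{theorem}

The application to Sun's conjecture reads as follows.

\begin{corollary}[Chen and Wang \cite{CW}]\label{cor}
For every odd prime $p$,
\begin{equation}\label{cor1}
\sum_{k=0}^{p-1}\frac{T_k(2,2)^2}{4^k}\equiv\sum_{k=0}^{p-1}\frac{\binom{2k}{k}^2}{8^k}\pmod{p^2},
\end{equation}
and for every prime $p>3$,
\begin{equation}\label{cor2}
\sum_{k=0}^{p-1}\frac{T_k(4,1)^2}{4^k}\equiv\sum_{k=0}^{p-1}\frac{T_k(4,1)^2}{36^k}\equiv\leg{-1}{p}\pmod{p^2}.
\end{equation}
\end{corollary}

The only earlier proof of Theorem \ref{main} known to us is the original one, for which we follow the arXiv version of \cite{CW}. It expands $T_k(b,c)^2$ by Clausen's identity and splits the resulting double sum in two. The parts are then evaluated with three identities obtained by the package \texttt{Sigma}, congruences for harmonic numbers and finite logarithms, and a supercongruence of Mortenson \cite{Mortenson}.

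The purpose of this note is to prove Theorem \ref{main} from \eqref{def}--\eqref{legendre} alone, without any double sum or computer algebra. For (i), we square the congruence $P_k-P_{p-1-k}\equiv0\pmod p$. This turns the sum of squares into a convolution, which can be read off from \eqref{gf}. For (ii), we treat $t=d/m$ as a variable. After multiplication by $t-1$, the sum has a derivative that telescopes, and the sum is determined modulo $p^2$ by this derivative and the values at $t=0$ and $t=1$.

Several ingredients are known, although we include their short proofs. The symmetry just mentioned is Holt's congruence (see \cite{Noe}), and squaring a congruence to gain a power of $p$ is a familiar device. For the congruences in Lemma \ref{frob}, compare \cite{Noe} and \cite[Lemma 2.5]{SunZW}. Lemma \ref{half}, which gives Mortenson's congruence at once, is taken from Z.-H. Sun \cite{SunZH}. Lemma \ref{tele} is an identity of Christoffel--Darboux type; related weighted sums of squares were telescoped by Mu and Sun \cite{MuSun} and by Cui and Sun \cite{CuiSun}. Wang and Cui \cite{WangCui} and Liu \cite{Liu} recently applied generating functions to sums involving $\binom{2k}{k}T_{2k}(b,c^2)$. The closest precedent for our proof of (ii) is \cite[Lemma 2.4]{Liu}, where a different polynomial is determined modulo $p^2$ from a first-order differential relation, the argument of Lemma \ref{frob}, and a special value.

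Section \ref{proofs} contains the three lemmas, followed by the proofs of Theorem \ref{main} and Corollary \ref{cor}.

\section{Proofs of Theorem \ref{main} and Corollary \ref{cor}}\label{proofs}

From now on $p=2n+1$ is an odd prime, so that $(\frac{-1}{p})=(-1)^n$, and $\Z_p$ is the ring of $p$-adic integers. Congruences between polynomials, Laurent polynomials or power series over $\Z_p$ are meant coefficientwise.

\begin{lemma}\label{frob}
Let $b$ and $c$ be polynomials over $\Z_p$. Then
$$
\sum_{k=0}^{p-1}T_k(b,c)z^k\equiv(1-2bz+dz^2)^n\quad\text{and}\quad T_p(b,c)\equiv b^p\pmod p.
$$
\end{lemma}

\begin{proof}
Put $Q=1-2bz+dz^2$, and let $G=Q^{-1/2}=1+bz+\cdots$ be the series \eqref{gf}. Then
$$
G=Q^nG^p\equiv Q^n\big(1+b^pz^p+O(z^{2p})\big)\pmod p.
$$
Since $Q^n$ has constant term $1$ and degree at most $p-1$ in $z$, it remains to compare the coefficients of $1,z,\ldots,z^p$.
\end{proof}

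\begin{lemma}\label{half}
We have
$$
P_n(1-2y)\equiv\sum_{l=0}^{n}\binom{2l}{l}^2\Big(\frac{y}{16}\Big)^l\pmod{p^2}.
$$
\end{lemma}

\begin{proof}
By \eqref{legendre}, for $0\le l\le n$ the coefficient of $y^l$ on the left is
\[
(-1)^l\binom nl\binom{n+l}{l}=\prod_{j=1}^{l}\frac{(2j-1)^2-p^2}{(2j)^2}\equiv\frac{\binom{2l}{l}^2}{16^l}\pmod{p^2}.\qedhere
\]
\end{proof}

The last lemma is needed only for part (ii). It concerns the polynomials
$$
A_k=A_k(t):=T_k\left(\frac{1+t}{2},\frac{(1-t)^2}{16}\right)\in\Z_p[t].
$$
For these parameters $b^2-4c=t$, so \eqref{gf} becomes
\begin{equation}\label{gfA}
\sum_{k=0}^{\infty}A_kz^k=(1-z)^{-1/2}(1-tz)^{-1/2}.
\end{equation}
In particular, $\deg A_k\le k$ and $A_k(0)=\binom{2k}{k}/4^k$. We write $f'$ for the derivative of $f$ with respect to $t$.

\begin{lemma}\label{tele}
For every positive integer $N$,
$$
(1+t)\bigg((t-1)\sum_{k=0}^{N-1}A_k^2\bigg)'=2NA_NA_{N-1}.
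$$
\end{lemma}

\begin{proof}
The series $G$ in \eqref{gfA} satisfies
$$
(t-1)\frac{\partial G}{\partial t}=\frac{(t-1)zG}{2(1-tz)}=z\frac{\partial}{\partial z}\big((1-z)G\big),
$$
so $(t-1)A_k'=k(A_k-A_{k-1})$. Also, \eqref{rec} reads
$$
2(k+1)A_{k+1}=(2k+1)(1+t)A_k-2ktA_{k-1}.
$$
Using these two relations in turn, we get
\begin{align*}
(1+t)\big((t-1)A_k^2\big)'&=(1+t)A_k\big((2k+1)A_k-2kA_{k-1}\big)\\
&=2(k+1)A_{k+1}A_k-2kA_kA_{k-1}.
\end{align*}
Now sum over $0\le k\le N-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) The polynomial $(1-2xz+z^2)^n$ is palindromic of degree $p-1$ in $z$. Hence Lemma \ref{frob} gives $P_k(x)\equiv P_{p-1-k}(x)\pmod p$ for $0\le k\le p-1$. Squaring the difference, we find
$$
P_k(x)^2+P_{p-1-k}(x)^2\equiv2P_k(x)P_{p-1-k}(x)\pmod{p^2}.
$$
Multiply by $(-1)^k/2$ and sum over $k$. As $p-1$ is even, the result is
$$
\sum_{k=0}^{p-1}(-1)^kP_k(x)^2\equiv\sum_{k=0}^{p-1}(-1)^kP_k(x)P_{p-1-k}(x)\pmod{p^2}.
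$$
By \eqref{gf}, the right-hand side is the coefficient of $z^{2n}$ in
$$
(1+2xz+z^2)^{-1/2}(1-2xz+z^2)^{-1/2}=\big(1-2(2x^2-1)z^2+z^4\big)^{-1/2}.
$$
Therefore
\begin{equation}\label{poly1}
\sum_{k=0}^{p-1}(-1)^kP_k(x)^2\equiv P_n(2x^2-1)\pmod{p^2}.
\end{equation}
Both sides are polynomials in $x^2$, so we may put $x^2=b^2/d\in\Z_p$. Then $(x^2-1)/4=c/d$, and $P_k(x)^2=T_k(b,c)^2/d^k$ by \eqref{def}. Lemma \ref{half} with $y=1-x^2=-4c/d$ now turns \eqref{poly1} into \eqref{main1}.

\medskip

(ii) Let $t$ be an indeterminate, and define
\begin{gather*}
\Phi(t)=S_{p-1}\Big(\frac{1+t}{4}\Big)-S_{p-1}\Big(\frac{1+t^{-1}}{4}\Big),\\
L(t)=(t-1)\sum_{k=0}^{p-1}A_k(t)^2,\qquad R(t)=(-1)^n\big(t^p-1+pt^p\Phi(t)\big).
\end{gather*}
Only powers $t^j$ with $|j|<p$ occur in $\Phi$. Thus $L$ and $R$ are polynomials over $\Z_p$ of degree less than $2p$, and $R(0)=-(-1)^n$. We claim that
\begin{equation}\label{poly2}
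L(t)\equiv R(t)\pmod{p^2}.
\end{equation}

We first compare the derivatives. By Lemma \ref{frob}, $A_{p-1}\equiv t^n$ and $2A_p\equiv1+t^p$ modulo $p$. So Lemma \ref{tele} gives
$$
(1+t)L'=2pA_pA_{p-1}\equiv p(t^{p+n}+t^n)\pmod{p^2}.
$$
On the other hand, Lemma \ref{frob} with $(b,c)=(1/2,1/16)$ shows that
$$
y\frac{\partial}{\partial y}S_{p-1}\Big(\frac y4\Big)=\sum_{k=1}^{p-1}\binom{2k}{k}\frac{y^k}{4^k}\equiv(1-y)^n-1\pmod p.
$$
Taking $y=1+t$ and $y=1+t^{-1}$, we obtain by the chain rule
\begin{align*}
(1+t)\Phi'&\equiv(-t)^n-1+\frac{(-t)^{-n}-1}{t}\\
&=(-1)^n(t^n+t^{-n-1})-\frac{1+t}{t}\pmod p.
\end{align*}
Consequently
$$
(1+t)R'\equiv(-1)^npt^p\Big(\frac{1+t}{t}+(1+t)\Phi'\Big)\equiv p(t^{p+n}+t^n)\pmod{p^2}.
$$
The monic polynomial $1+t$ can be cancelled modulo $p^2$, so $L'\equiv R'\pmod{p^2}$. Hence the coefficient of $t^j$ in $L-R$ is divisible by $p^2$ whenever $p\nmid j$. Since $\deg(L-R)<2p$, there are $\alpha,\beta\in\Z_p$ with
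$$
L(t)-R(t)\equiv\alpha+\beta t^p\pmod{p^2}.
$$
As $p\mid\binom{2k}{k}$ for $n<k<p$, Lemma \ref{half} with $y=1$ gives
$$
L(0)=-\sum_{k=0}^{p-1}\frac{\binom{2k}{k}^2}{16^k}\equiv-P_n(-1)=-(-1)^n=R(0)\pmod{p^2}.
$$
Moreover $L(1)=R(1)=0$. Thus $\alpha\equiv\beta\equiv0\pmod{p^2}$, which proves \eqref{poly2}.

Finally put $t=d/m$. By hypothesis $t$ and $t-1$ are units of $\Z_p$, and
$$
\frac cm=\frac{(1-t)^2}{16},\qquad\frac{b^2}{m}=t+\frac{4c}{m}=\Big(\frac{1+t}{2}\Big)^2.
$$
By \eqref{def}, $T_k(b,c)^2$ is a homogeneous polynomial of degree $k$ in $b^2$ and $c$, so $T_k(b,c)^2/m^k=A_k(t)^2$. Also,
$$
t^p=t\,\frac{1+pq_p(d)}{1+pq_p(m)}\equiv t+pt\big(q_p(d)-q_p(m)\big)\pmod{p^2}.
$$
Dividing \eqref{poly2} by $t-1$, we therefore have, modulo $p^2$,
$$
\sum_{k=0}^{p-1}\frac{T_k(b,c)^2}{m^k}\equiv(-1)^n\Big(1+\frac{pt}{t-1}\big(q_p(d)-q_p(m)+\Phi(t)\big)\Big).
$$
This is \eqref{main2}, because
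\[
\frac{t}{t-1}=\frac{d}{d-m},\qquad\frac{1+t}{4}=\frac{m+d}{4m},\qquad\frac{1+t^{-1}}{4}=\frac{m+d}{4d}.\qedhere
\]
\end{proof}

\begin{remark}
Since $R(1)=0$, the factor $t-1$ may be cancelled from \eqref{poly2} before $t$ is specialized. So whenever $(m-d)^2=16mc$ and $p\nmid m$, the sum in \eqref{main2} is congruent modulo $p^2$ to the value of the polynomial $R(t)/(t-1)$ at $t=d/m$, even if $p\mid d(m-d)$.
\end{remark}

For completeness we recall how the corollary is deduced in \cite{CW}.

\begin{proof}[Proof of Corollary \ref{cor}]
For $b=c=2$ we have $d=-4$, and \eqref{main1} gives \eqref{cor1} because $p\mid\binom{2k}{k}$ for $n<k<p$.

Let $p>3$ and $(b,c)=(4,1)$, so that $d=12$. Then \eqref{main2} applies to $m=4$ and to $m=36$, and its last bracket is congruent to
$$
\pm\big(q_p(3)+S_{p-1}(1)-S_{p-1}(1/3)\big)
$$
modulo $p$. For $p>3$ it is known that $S_{p-1}(1)\equiv0\pmod p$ (Pan and Sun \cite{PanSun}) and $S_{p-1}(1/3)\equiv q_p(3)\pmod p$ (Sun and Tauraso \cite{ST}). The bracket thus vanishes modulo $p$, and \eqref{cor2} follows.
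\end{proof}

\end{document}
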